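\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\heading}[1]{\bigskip\noindent\textbf{#1}\par\nopagebreak\medskip}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1}}

\begin{document}
\title{\textbf{\large THE NEWTONIAN CORRESPONDENCE DETERMINES\\
THE FIELD EQUATIONS}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

We prove that in four dimensions Einstein's equation is the only covariant
equation $E_{\mu\nu}[g]=8\pi G_N T_{\mu\nu}$, analytic, of any finite order and
with a flat vacuum, whose weak, slowly varying solutions with nonrelativistic
matter all obey Newton's laws. In higher dimensions exactly the Lovelock
equations survive. No Lagrangian and no scale invariance is assumed. Every
conserved equation of order above two violates even the Laplace equation in
empty space, including those with the same linearization as general relativity.

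\medskip
\noindent Key words: correspondence principle, Lovelock's theorem, higher order
gravity, unimodular gravity.

\heading{1. INTRODUCTION}

A relativistic theory of gravitation is expected to obey the principle of
covariance (PC) and to return Newton's theory for weak fields and slow matter,
which is the correspondence principle (CP). Abbassi and Abbassi \cite{AA} tested
three sets of field equations against CP on the static spherical metrics with
$g_{tt}g_{rr}=-1$. They found the Poisson operator in the $(00)$-component of
the Ricci form, but not in that of the Einstein tensor form or of unimodular
gravity. Here we treat equations of all finite orders at once, without symmetry,
and we test their solutions as well as the way they are written.

The known uniqueness theorems for Einstein's equation use CP to fix a constant
and rely on a further hypothesis for the rest. Lovelock \cite{Lov} assumes second
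order. His classification has recently been carried to third order
\cite{NN3,FNN}, and at fourth order there are infinitely many new equations. The
theorems of Aldersley \cite{Ald}, Navarro and Sancho \cite{NS} and Curiel
\cite{Cur} allow any order. They postulate exact homogeneity under a change of
units, which forbids a length scale from the start. Lovelock's theories have also
been selected by an equivalence principle for self-gravitating bodies \cite{DLS}.

CP appears much weaker than these hypotheses. It does detect the Yukawa terms of
quadratic gravity \cite{Ste}. But $R+R^3$, Einsteinian cubic gravity \cite{BC}
and infinitely many other theories have exactly Einstein's linearization about
flat space, and so pass the usual test. For the cubic theories it has been argued
that this linearization hides strongly coupled modes \cite{BJ}. We shall see that
CP, when required in regions of every size, excludes all of them. The argument
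uses no action. This matters because conserved tensors need not be variational
\cite{NNv}.

We work in dimension $n\ge4$, with $c=1$, signature $(-,+,\dots,+)$ and the
curvature conventions of \cite{MTW}. The field equation is
\begin{equation}
E_{\mu\nu}[g]=\kappa T_{\mu\nu},\qquad \kappa=4\pi G_N\,\frac{n-2}{n-3}.
\label{field}
\end{equation}
A solution is a smooth pair $(g,T)$ satisfying (\ref{field}); no matter model is
imposed. We call the symmetric tensor $E$ \emph{admissible} if it is covariant
under orientation preserving changes of coordinates, vanishes for the flat metric
$\eta$, and is a real analytic function of $g_{\mu\nu}$ and finitely many of its
derivatives. Its domain consists of the metrics whose curvature tensor, in
orthonormal frames, lies in a given connected, Lorentz invariant, open
neighbourhood of zero. Every polynomial tensor in the curvature and its covariant
derivatives without constant term is admissible. We call $E$ \emph{conserved} if
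$\nabla^\mu E_{\mu\nu}=0$ identically.

As in Ehlers' approach \cite{Ehl}, a Newtonian limit is a limit of exact
solutions. Take a sequence of solutions, labelled by $N$, on regions
$|t|\le1/\omega$, $|x|\le L$, where $\omega,L>0$ depend on $N$. The velocity
scale is $\epsilon=\omega L$. With $s=\omega t$ and $y=x/L$, write the components
in the coordinates $(t,x)$ as
\begin{equation}
g_{\mu\nu}=\eta_{\mu\nu}+\epsilon^2\gamma^{N}_{\mu\nu}(s,y),\qquad
T_{\mu\nu}=\omega^2\tau^{N}_{\mu\nu}(s,y).
\label{seq}
\end{equation}
We call $(\gamma,\tau)$ a \emph{Newtonian limit} if
\begin{equation}
\epsilon\to0,\qquad\omega\to0,\qquad
(\gamma^N,\tau^N)\to(\gamma,\tau)\ \hbox{ in }C^\infty(Q),
\label{lim}
\end{equation}
where $Q=\{|s|\le1,\ |y|\le1\}$. Thus the field becomes weak and slow, and the
curvature and the density tend to zero. The constants in $E$ stay fixed. Slow
geodesics obey $d^2y/ds^2=-\nabla\phi$ in the limit, where
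$\phi=-\gamma_{00}/2$. The limit is \emph{nonrelativistic} if
$\tau_{0i}=\tau_{ij}=0$ and $\rho=\tau_{00}\ge0$. The demands of CP can now be
listed.

\begin{itemize}
\item[(P)] Every nonrelativistic limit satisfies $\nabla^2\phi=4\pi G_N\rho$.
\item[(V)] Every limit with $\tau=0$ satisfies $\nabla^2\phi=0$. This is the
vacuum case of (P).
\item[(M)] Along every sequence with a nonrelativistic limit, matter obeys
Newton's law of motion to leading order. That is, with $\Phi=-(g_{00}+1)/2$,
\[
F^i\equiv\partial_tT^{0i}+\partial_jT^{ij}+T^{00}\partial_i\Phi=o(\omega^4L),
\]
where $\omega^4L$ is the scale of the force density $T^{00}\partial_i\Phi$.
\end{itemize}
These depend only on the solutions. The criterion of \cite{AA} concerns a
particular form $K_{\mu\nu}[g]=\kappa(T_{\mu\nu}-b\,g_{\mu\nu}\tr T)$ of the
equations. Without spherical symmetry it reads as follows.
\begin{itemize}
\item[(C)] The $(00)$-component alone becomes the Poisson equation. That is,
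$b\ne1$ and $4\pi G_NK_{00}/\omega^2\to\kappa(1-b)\nabla^2\phi$ for every
sequence of metrics as in (\ref{seq}), (\ref{lim}), with no condition on $T$.
\end{itemize}

Our result involves the Lovelock tensors
\[
\mathcal G^{(q)\,\mu}{}_{\nu}=
\delta^{\mu\,\alpha_1\dots\alpha_{2q}}_{\nu\,\beta_1\dots\beta_{2q}}
R^{\beta_1\beta_2}{}_{\alpha_1\alpha_2}\cdots
R^{\beta_{2q-1}\beta_{2q}}{}_{\alpha_{2q-1}\alpha_{2q}},\qquad 0\le2q<n .
\]
Here $\mathcal G^{(0)}=g$, and $\mathcal G^{(1)}$ is a multiple of the Einstein
tensor $G$. Lovelock's theorem says that they span the smooth, covariant,
symmetric, conserved tensors of order at most two. This remains true when an
orientation is allowed \cite[Proposition 2.3]{NN3}.

\step{Theorem.} \emph{Let $E$ be admissible, of any order.}
\begin{itemize}
\item[(i)] \emph{Condition} (M) \emph{holds if and only if $E$ is conserved.}
\item[(ii)] \emph{Let $E$ be conserved. Then} (V) \emph{holds if and only if}
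\begin{equation}
E=\alpha G+\sum_{2\le q<n/2}\alpha_q\,\mathcal G^{(q)}
\label{lovelock}
\end{equation}
\emph{with constant coefficients and $\alpha\neq0$. Condition} (P) \emph{holds if
and only if (\ref{lovelock}) holds with $\alpha=1$.}
\end{itemize}
\emph{In particular, for $n=4$,} (P) \emph{and} (M) \emph{hold if and only if
$E=G$.}

\medskip
We go through the equations that fail in Sections 2--4. The main step is
Section 3. Section 5 completes the proof and finds the forms that satisfy (C).

\heading{2. EINSTEIN TENSOR AND UNIMODULAR FORMS}

In (\ref{seq}) a time derivative is smaller than a space derivative by a factor
$\epsilon$, and nonlinear terms carry a further factor $\epsilon^2$. Hence the
curvature divided by $\omega^2$ tends to the linearized curvature of $\gamma$
with all $s$-derivatives omitted. Marking such limits by a hat, we have
\begin{equation}
\hat R_{00}=\nabla^2\phi,\qquad
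\hat R=\partial_i\partial_j\gamma_{ij}-\nabla^2\gamma_{ii}-2\nabla^2\phi .
\label{hat}
\end{equation}
The forms of Einstein's equation have $K=G-b\,g\tr G$, so
\begin{equation}
\hat K_{00}=\nabla^2\phi+\tfrac12\bigl(1-(n-2)b\bigr)\hat R .
\label{K00}
\end{equation}
Since $\gamma_{ij}$ can be chosen independently of $\phi$, (C) forces
$b=1/(n-2)$. For this value $\kappa(1-b)=4\pi G_N$, and (C) holds. The Einstein
tensor form $b=0$ and the unimodular form $b=1/n$ therefore fail (C), as found in
\cite{AA} for spherical metrics.

Failure of (C) need not affect the solutions. If $\hat G=\kappa\tau$ and $\tau$
is nonrelativistic, then
\begin{equation}
\nabla^2\phi=\hat R_{00}=\kappa\rho\,\frac{n-3}{n-2}=4\pi G_N\rho ,
\label{poisson}
\end{equation}
however Einstein's equation is written. The unimodular equation with conserved
$T$ is equivalent to $G+\Lambda g=\kappa T$, with $\Lambda$ an integration
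constant \cite{Ell}. Along a sequence (\ref{lim}), $\Lambda/\omega^2$ then tends
to a constant $\hat\Lambda$, and $\nabla^2\phi=4\pi G_N\rho-2\hat\Lambda/(n-2)$.
This differs from (P) only by a constant, which a boundary condition removes.

For later use we record the standard field
\begin{equation}
\gamma_{00}=-2\phi,\qquad\gamma_{0i}=0,\qquad
\gamma_{ij}=-\frac{2\phi}{n-3}\,\delta_{ij}.
\label{dust}
\end{equation}
It has $\hat G_{00}=\frac{n-2}{n-3}\nabla^2\phi$ and
$\hat G_{0i}=\hat G_{ij}=0$.

\heading{3. HIGHER ORDER GRAVITY}

We show that every admissible conserved tensor of order above two violates (V).
An example illustrates the effect. For $n=4$ and $f(R)=R+R^3/3$,
\[
E_{\mu\nu}=f'R_{\mu\nu}-\tfrac12fg_{\mu\nu}
+(g_{\mu\nu}\Box-\nabla_\mu\nabla_\nu)f' ,
\]
and the linearization is Einstein's. Take $g=(1+\psi)\eta$ with
$\psi=-(x^1)^4/1296$. Then $R=(x^1)^2/36+O(|x|^6)$, so
\[
E_{\mu\nu}=(\eta_{\mu\nu}\partial^\lambda\partial_\lambda
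-\partial_\mu\partial_\nu)(\psi+R^2)+O(|x|^6)=O(|x|^6).
\]
With $L=\omega\to0$ we get a Newtonian limit with $\tau=0$ and
$\nabla^2\phi=-(y^1)^2/216$.

For general $E$ the coefficients of the highest derivatives may have low rank and
may vanish on every metric with a symmetry, so a different construction is
needed.

\step{Preliminaries.} The following four facts hold for any admissible $E$ of
order at most $m$, where $m\ge2$.

First, the set of Newtonian limits is closed in $C^\infty(Q)$. This space is
metrizable, so a diagonal sequence gives the claim.

Second, suppose that $g=\eta$ and $\partial g=0$ on the axis $x=0$,
$|t|\le1/\omega$, and that the curvature there lies in the domain of $E$. Put
$T=E[g]/\kappa$ near the axis. If $L\to0$ with $g$ and $\omega$ fixed, then
$\epsilon\to0$, and by Taylor's formula the rescaled fields in (\ref{seq})
converge in $C^\infty(Q)$ to
\begin{equation}
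\gamma_{\mu\nu}=\frac{1}{2\omega^2}\,
\partial_i\partial_jg_{\mu\nu}(s/\omega,0)\,y^iy^j,\qquad
\kappa\tau_{\mu\nu}=\frac1{\omega^2}E_{\mu\nu}[g](s/\omega,0).
\label{small}
\end{equation}

Third, in normal coordinates at a point the Taylor polynomial of the metric is
$\eta+A_2+\dots+A_m$. Here $A_r$ is homogeneous of degree $r$ and is subject only
to the linear condition $(A_r)_{\mu\nu}x^\nu=0$. The term $A_2$ is linearly
equivalent to the curvature. So the orthonormal components of $E$ form an
analytic function $\mathcal E(A)$ of $A=(A_2,\dots,A_m)$ on a connected domain.
Replacing $g$ by $\lambda^{-2}g$ replaces $A$ by
$\lambda\cdot A=(\lambda^rA_r)$. Give $A_r$ weight $r$ and expand
\begin{equation}
\mathcal E(\lambda\cdot A)=\sum_{r\ge2}\lambda^r\mathcal E_r(A).
\label{weights}
\end{equation}
Each $\mathcal E_r$ is a polynomial and defines a covariant tensor for all
metrics. The rescaling leaves the connection unchanged. Hence, if $E$ is
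conserved, so is each $\mathcal E_r$. In that case $\mathcal E_2$, which is
linear in the curvature, equals $\alpha G$ for some constant $\alpha$.

Fourth, call a symmetric tensor $h(t,x)$ an \emph{axial polynomial} if it has
degree at most $m+1$ and each of its monomials has degree at least two in $x$.
For $\eta+h$ the axis is a geodesic with parallel orthonormal frame
$\partial_\mu$. The curvature at $(t,0)$ is a linear function of
$\partial_i\partial_jh(t,0)$. The normal coefficients $A_2,\dots,A_{m+1}$ at the
origin are polynomials in the coefficients of $h$. They take all possible values,
with small values coming from small $h$, because any metric can be put in Fermi
coordinates and truncated.

\step{The leading symbol.} For the rest of this section $E$ is conserved and its
exact order is $m\ge3$. At a point, let $k$ be a covector and $H$ a symmetric
tensor. Change the $m$-th derivatives of the metric by $zH\otimes k^{\otimes m}$,
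keeping the lower ones fixed, and let $\sigma(k)H$ be the derivative of $E$ in
$z$ at $z=0$. This is the principal symbol, and it is a tensor. It does not vanish
identically, since such changes span all changes of the $m$-th derivatives.

The first part of the next lemma is due to Anderson and Pohjanpelto
\cite[Lemma 9]{AP}. The second is a variant of their proof that $E$ is polynomial
in its highest derivatives.

\step{Lemma 1.} \emph{We have $k^\mu(\sigma(k)H)_{\mu\nu}=0$. For every real $z$
the change above alters $E$ by exactly $z\,\sigma(k)H$.}

\smallskip\noindent\emph{Proof.} Changing the derivatives of order $m+1$ by
$H\otimes k^{\otimes(m+1)}$ changes $\nabla^\mu E_{\mu\nu}$ by
$k^\mu(\sigma(k)H)_{\mu\nu}$, which must therefore vanish.

Let $B(k,l)$ be the second derivative of $E$ in the directions
$H\otimes k^{\otimes m}$ and $H\otimes l^{\otimes m}$. Differentiating the first
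assertion gives $k^\mu B_{\mu\nu}(k,l)=l^\mu B_{\mu\nu}(k,l)=0$. Put $l=k+\xi u$,
subtract, divide by $\xi$ and let $\xi\to0$. Then $u^\mu B_{\mu\nu}(k,k)=0$ for
every $u$. This holds throughout the domain of $E$. The change does not leave the
domain, because $m\ge3$. Hence $E$ is affine in $z$. \hfill$\square$

\medskip
In an orthonormal frame $\sigma$ is a nonzero analytic function of $A$. Let $w$
be the lowest weight in its Taylor series at $A=0$:
\begin{equation}
\sigma(\lambda\cdot A;k)=\lambda^w\sigma_w(A;k)+O(\lambda^{w+1}),\qquad
\sigma_w\not\equiv0 .
\label{leading}
\end{equation}
The polynomial $\sigma_w$ is covariant and is defined for all metrics. We write
$S=\sigma_w(A;k)H$. By Lemma 1, $k^\mu S_{\mu\nu}=0$.

The next lemma shows that $S$ survives in the Newtonian limit, however large $w$
may be.

\step{Lemma 2.} \emph{Let $g$ be any Lorentz metric, and let $\zeta(s)$,
$|s|\le1$, be an embedded timelike geodesic with tangent $v$, where
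$g(v,v)=-a^2$, $a>0$. Along $\zeta$ take a parallel oriented orthonormal frame
$e_\mu$ with $e_0=v/a$, a parallel covector $k$ with $k(v)=0$, and any smooth
symmetric tensor $H(s)$. Then, with components taken in this frame at $\zeta(s)$,}
\begin{equation}
\begin{gathered}
\gamma_{00}=-a^2R_{0i0j}y^iy^j,\quad
\gamma_{0i}=-\tfrac23a^2R_{0jil}y^jy^l,\quad
\gamma_{ij}=-\tfrac13a^2R_{iljr}y^ly^r,\\
\kappa\tau_{\mu\nu}=a^2(\alpha G_{\mu\nu}+S_{\mu\nu})
\end{gathered}
\label{supply}
\end{equation}
\emph{is a Newtonian limit of (\ref{field}). It has $\nabla^2\phi=\Ric(v,v)$.}

\smallskip\noindent\emph{Proof.} Let $g_\lambda=\lambda^{-2}g$ with $\lambda>0$
small, and put $\omega=\lambda/a$. Use Fermi normal coordinates $(t,x)$ of
$g_\lambda$ along $\zeta$, based on the frame $\lambda e_\mu$. On the axis,
$s=\omega t$. Define
\[
\tilde g_{\mu\nu}=(g_\lambda)_{\mu\nu}
+\lambda^{2-w}H_{\mu\nu}(\omega t)\,\frac{(k_ix^i)^m}{m!},
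\]
where $H_{\mu\nu}$ and $k_i$ are the components in the frame $e_\mu$. On the axis
the added term changes no derivative of order below $m$. It changes those of
order $m$ by $\lambda^{2-w}H\otimes k^{\otimes m}$, since $k_0=0$. In particular
the curvature on the axis is still $O(\lambda^2)$. So in a thin tube $\tilde g$
is a Lorentz metric in the domain of $E$.

By Lemma 1, (\ref{weights}) and (\ref{leading}), on the axis
\[
E[\tilde g]=\mathcal E(\lambda\cdot A)
+\lambda^{2-w}\sigma(\lambda\cdot A;k)H
=\lambda^2\bigl(\alpha G+S+O(\lambda)\bigr).
\]
The error estimate holds with all $s$-derivatives, since
$\mathcal E(\lambda\cdot A(s))$ and $\sigma(\lambda\cdot A(s);k)$ are smooth in
$(\lambda,s)$.

Now apply (\ref{small}) to $\tilde g$, noting that $\lambda^2/\omega^2=a^2$. The
Fermi expansion of Manasse and Misner \cite{MM} gives exactly the $\gamma$ of
(\ref{supply}). The last display gives its $\tau$ up to $O(\lambda)$. For each
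$\lambda$ choose $L$ so small that $\epsilon\le\lambda$ and the rescaled fields
are within distance $\lambda$ of (\ref{small}), in a fixed metric on
$C^\infty(Q)$. Letting $\lambda\to0$ gives (\ref{lim}). \hfill$\square$

\medskip
It remains to make $\tau$ vanish while $\Ric(v,v)$ does not. One cannot expect to
solve $S=-\alpha G$ for $H$, as $\sigma_w$ may have rank one. We distinguish two
cases.

\step{Case I.} \emph{There are $A$, $H$, a spacelike $k$ and a null vector $\ell$
with $k(\ell)=0$ and $S(\ell,\ell)\ne0$.}

We let the geodesic approach a null one, which reduces the equations $\tau=0$ to
a single scalar equation. The limit used is a form of Penrose's plane wave limit
\cite{Pen,BFW}.

After a small change of $A_2$ we may assume that also $\Ric(\ell,\ell)\ne0$. Let
$g=\eta+\sum A_r$ near the origin. Let $\zeta_0$ be the geodesic from the origin
with tangent $\ell$, and transport $\ell$, $k$ and $H$ parallelly along it. After
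multiplying $\ell$ by a small constant, $\zeta_0([-1,1])$ lies in a normal
neighbourhood and $S(\ell,\ell)$ has no zero on it. Define the smooth function
\begin{equation}
z(s)=-\alpha\,\frac{\Ric(\ell,\ell)}{S(\ell,\ell)}\bigg|_{\zeta_0(s)} .
\label{z}
\end{equation}

At the origin choose an oriented orthonormal frame $f_\mu$ with
$\ell=\beta(f_0+f_1)$, $\beta>0$, and with $k$ proportional to the covector
$g(f_2,\cdot)$. For small $a>0$ put
\[
e_0=\frac{\sqrt{\beta^2+a^2}\,f_0+\beta f_1}{a},\quad
e_1=\frac{\beta f_0+\sqrt{\beta^2+a^2}\,f_1}{a},\quad e_i=f_i\ \ (i\ge2).
\]
This frame is orthonormal, and $k(e_0)=0$. Let $\zeta_a$ be the geodesic with
initial tangent $ae_0$. Transport $e_\mu$, $k$ and $H$ parallelly along it, and
apply Lemma 2 with $z(s)H$ in place of $H$.

Now let $a\to0$. Geodesics and parallel transport depend smoothly on their
initial data. Hence, with all $s$-derivatives,
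\[
ae_0\to\ell,\qquad ae_1\to\ell,\qquad ae_i\to0\quad(i\ge2).
\]
Each bivector $a\,e_\mu\wedge e_\nu$ also converges. For $(\mu,\nu)=(0,1)$ this
follows from $e_0\wedge e_1=f_0\wedge f_1$. The component
$a^2R_{\mu\nu\alpha\beta}$ is the curvature evaluated on two such bivectors, so
$\gamma$ converges in $C^\infty(Q)$.

Each component $\kappa\tau_{\mu\nu}=(\alpha G+zS)(ae_\mu,ae_\nu)$ tends either to
zero or to $(\alpha G+zS)(\ell,\ell)$. The latter vanishes by (\ref{z}), since
$G(\ell,\ell)=\Ric(\ell,\ell)$. By closedness we obtain a Newtonian limit with
\[
\tau=0,\qquad \nabla^2\phi\,\big|_{s=0}=\Ric(\ell,\ell)\ne0 .
\]
So (V) fails.

\step{Case II.} \emph{For all $A$, $H$ and spacelike $k$, the form $S$ vanishes
on every null vector of the hyperplane $k^\perp$.}

This hyperplane is Lorentzian, and a quadratic form vanishing on its null cone is
a multiple of its metric. Since also $k^\mu S_{\mu\nu}=0$, for unit $k$ we get
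\[
S=p\,(g-k\otimes k)
\]
with a scalar $p$. The nonzero homogeneous polynomial $k\mapsto\sigma_w$ cannot
vanish for all unit spacelike $k$. By covariance we may take $k=dx^1$ and fix a
constant $H$ such that $p$ is a nonzero polynomial in $A$.

The direction of $S$ is now fixed, so we look for a metric whose Einstein tensor
has this direction. For $h_*=(x^1)^2\eta$, the metric $\eta+h_*$ has on its axis
\begin{equation}
G=(n-2)(\eta-k\otimes k),\qquad R_{00}=1 .
\label{star}
\end{equation}
The coefficient $p$ may vanish for this metric. We need nearby metrics for which
$p$ has no zero on the whole segment $|t|\le1$.

The value of $p$ at the origin for $\eta+h$ is a nonzero polynomial $p(h)$ in the
coefficients of the axial polynomial $h$. Grade each coefficient by the power of
$t$ in its monomial, and let $p_d$ be the nonzero part of $p$ of lowest degree
$d$ in this grading. There are $h$ arbitrarily close to $h_*$ with
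$p_d(h)\ne0$. For the slowed metric $\eta+h(\xi t,x)$, the value of $p$ at
$(t,0)$ is
\[
p(t)=\xi^d\bigl(p_d(h)+O(\xi)\bigr),
\]
uniformly for $|t|\le1$. For small $\xi>0$ it has no zero there.

Apply Lemma 2 to the axis of this metric, with $a=1$ and with
$-\alpha(n-2)H/p(s)$ in place of $H$. The resulting limit has
\[
\kappa\tau=\alpha\bigl[G-(n-2)(\eta-k\otimes k)\bigr].
\]
Let $h\to h_*$, choosing $\xi\le1$ small enough for each $h$. The curvature along
the axis converges, with all derivatives, to that of $\eta+h_*$. By (\ref{star})
and closedness we obtain a Newtonian limit with $\tau=0$ and $\nabla^2\phi=1$. So
(V) fails in this case too.

\step{Matter of positive density.} The defect is not confined to empty space.
Even for matter arbitrarily close to dust at rest, $\nabla^2\phi$ is not
determined by the matter. Thus no change in the source term of the Poisson
equation, expressed through $\tau$, can repair it.

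\step{Proposition.} \emph{Let $E$ be admissible and conserved, of exact order
$m\ge3$, with $\alpha=1$. For every $\theta>0$ there are two Newtonian limits
with the same $\tau$ and different $\nabla^2\phi$, such that $\tau_{00}>0$ and
$|\tau_{0i}|,|\tau_{ij}|\le\theta\tau_{00}$ throughout $Q$.}

\smallskip\noindent\emph{Proof.} Write $\bar X=X-g\tr X/(n-2)$, so that
$\bar G=\Ric$. Let $k$ be spacelike, and suppose that $\bar S(u,u)=0$ for all
timelike $u\in k^\perp$. Then $\bar S$ vanishes on $k^\perp$. Taking the trace
there, and using $k^\mu S_{\mu\nu}=0$, gives $\tr S=\frac{n-1}{n-2}\tr S$. So
$\tr S=0$ and then $S=0$. Since $\sigma_w\not\equiv0$, covariance therefore gives
$k$ with $k_0=0$, and $H$, such that $\bar S_{00}$ is a nonzero polynomial in
$A$.

Let $h_0$ be the field (\ref{dust}) with $\phi=|x|^2$. Choose an axial polynomial
$h$ near $h_0$ with $\bar S_{00}\ne0$ at the origin, and multiply $H$ by a small
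nonzero constant. Lemma 2 with $a=1$ gives a limit in which $\kappa\tau=G+S$
satisfies the stated inequalities, and
$\nabla^2\phi=\kappa\bar\tau_{00}-\bar S_{00}$.

Next let $R'(s)$ be the curvature tensor with zero Weyl part and Einstein tensor
$\kappa\tau(s)$. The metric formed from $\eta$ and the quadratic Fermi terms of
$R'$ has curvature $R'$ on its axis. Lemma 2 with $a=1$ and $H=0$ gives a limit
with the same $\tau$ and with $\nabla^2\phi=\kappa\bar\tau_{00}$. The two values
differ at $s=0$. \hfill$\square$

\heading{4. NONCONSERVED EQUATIONS}

We now prove part (i) of the Theorem. Suppose that
$D^\nu=\nabla_\mu E^{\mu\nu}$ is not identically zero. By covariance its
orthonormal component $D^1$ is not identically zero. By analyticity there are
arbitrarily small axial polynomials $h$ for which $\eta+h$ has $D^1\ne0$ at the
origin. The connection and $\partial_i\Phi$ vanish there, so
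$\kappa F^1=D^1$.

Put $\omega=1/N$. Choose such an $h$ so small that the fields (\ref{small}) are
within distance $1/N$ of zero. Then choose $L\le1$ so small that the rescaled
fields are within $2/N$ of zero and $\kappa\omega^4L\le|D^1(0)|$. This sequence
has the nonrelativistic limit $(0,0)$, but $|F^1(0)|\ge\omega^4L$. So (M) fails.
Physically, the gravitational force in a freely falling laboratory decreases with
its size, while the anomalous force $D^i/\kappa$ does not.

Conversely, let $E$ be conserved. Then $\nabla_\mu T^{\mu i}=0$ gives
\[
F^i=T^{00}\partial_i\Phi-\Gamma^i_{\mu\nu}T^{\mu\nu}
-\Gamma^\mu_{\mu\nu}T^{\nu i}.
\]
Along a sequence (\ref{lim}) every $\Gamma$ is $O(\omega^2L)$, and
$\Gamma^i_{00}=\partial_i\Phi+O(\epsilon\omega^2L)$. If the limit is
nonrelativistic, then $T^{00}=O(\omega^2)$ and $T^{\nu i}=o(\omega^2)$. Hence
$F^i=o(\omega^4L)$.

\heading{5. CONSISTENT EQUATIONS}

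Let $E$ be conserved and satisfy (V). By Section 3 it has order at most two.
Lovelock's theorem applies to each polynomial $\mathcal E_r$ in (\ref{weights}),
and analyticity then gives (\ref{lovelock}) on the whole domain, for some
$\alpha$.

For any tensor (\ref{lovelock}), the terms with $q\ge2$ are $O(\omega^4)$ along
a sequence (\ref{lim}). So its Newtonian limits are exactly the pairs with
\[
\kappa\tau=\alpha\hat G[\gamma],\qquad\gamma\in C^\infty(Q)\ \hbox{arbitrary}.
\]
If $\alpha\neq0$, then $\tau=0$ gives $\hat R_{00}=0$, which is (V). If
$\alpha=0$, every $\gamma$ is a limit with $\tau=0$, and (V) fails. If
$\alpha=1$, (P) holds by (\ref{poisson}). Conversely, (P) implies (V), so
$\alpha\ne0$. The field (\ref{dust}) with $\phi=\alpha|y|^2$ is then a
nonrelativistic limit with $4\pi G_N\rho=\alpha\nabla^2\phi>0$, and (P) forces
$\alpha=1$. This completes the proof of the Theorem.

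\medskip
We can now answer the question of \cite{AA} at every order. Let $K$ be admissible
and $b\ne1/n$. The equation $K=\kappa(T-b\,g\tr T)$ is equivalent to
(\ref{field}) with $E=K+b\,g\tr K/(1-nb)$.

\step{Corollary.} \emph{Such an equation satisfies} (C) \emph{and} (M) \emph{if
and only if $b=1/(n-2)$ and $E$ is given by (\ref{lovelock}) with $\alpha=1$. For
$n=4$ the only possibility is}
\begin{equation}
R_{\mu\nu}=8\pi G_N\bigl(T_{\mu\nu}-\tfrac12g_{\mu\nu}\tr T\bigr).
\label{ricci}
\end{equation}

\smallskip\noindent\emph{Proof.} Along solutions with a nonrelativistic limit,
$K_{00}/\omega^2\to\kappa(1-b)\rho$. So (C) implies (P), and the Theorem gives
the form of $E$. For such an $E$, (M) holds and $\hat K_{00}$ is given by
(\ref{K00}). By Section 2, (C) then holds exactly when $b=1/(n-2)$.
\hfill$\square$

\medskip
For $b=1/n$, no admissible trace-free $K$ satisfies (C). Indeed, on sequences
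with $L=1/\epsilon$ only the part of $K$ of weight two contributes to
$\hat K_{00}$. This part is a multiple of the trace-free Ricci tensor, which fails
by (\ref{K00}).

\heading{6. REMARKS}

We collect the conclusions and their limits.
\begin{itemize}
\item[1.] For admissible equations in four dimensions, PC and CP give Einstein's
equation. Conservation, second order, scale invariance and the existence of an
action all follow. A cosmological term is absent because flat space is assumed to
be a vacuum; it may be counted in $T$.

\item[2.] The form (\ref{ricci}), preferred in \cite{AA} among three candidates,
is unique at all orders in the sense of the Corollary. The failure of (C) for the
other two forms has no effect on their solutions. In particular it is no argument
against regarding $\Lambda$ as an integration constant.

\item[3.] No test on static or stationary fields can give the Theorem. For $n=4$
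add $\Omega^2$ to the Einstein--Hilbert Lagrangian, where
$\Omega=*(dR\wedge d\Box R\wedge d\Box^2R\wedge d\Box^3R)$. A nonzero Killing
field annihilates the four gradients, so $\Omega=0$, and the equations are
Einstein's on every metric that has one. Yet the added term in the equations is
not identically zero. Otherwise $\int\Omega^2$ would vanish for all small
compactly supported deformations of $\eta$, whereas the four gradients can be
made independent at a point. This term has weight above two, so the theory
violates (V).

\item[4.] In (\ref{seq}) all components of $g-\eta$ may be of the same order, and
Case I uses this. The Theorem becomes false if one admits only sequences with
$\gamma^N_{0i}=O(\epsilon)$ in $C^\infty(Q)$. For $n=4$ add $\Pi^4$ to the
Lagrangian, with $\Pi$ the Pontryagin scalar. On such sequences
$\Pi=O(\epsilon\omega^4)$. The added term in the equations, which is nonzero by
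the argument of Remark 3, is then
$O(L^{-2}\epsilon^3\omega^{14})=O(\epsilon\omega^{16})$ and is not detected.

\item[5.] Analyticity cannot be weakened to smoothness: take a smooth nonlinear
$f(R)$ that equals $R$ near zero. The theorem of \cite{NS} needs no analyticity,
because it assumes homogeneity.

\item[6.] Condition (P) includes $\rho=0$. We have not decided whether its
restriction to strictly positive $\rho$ would suffice. The Proposition of
Section 3 is our result for positive density.

\item[7.] The violating sequences have small curvature, but they use small
regions and in general large curvature gradients. The Theorem therefore does not
exclude effective theories that are used only above a cutoff length. It shows
that every conserved higher order equation needs some such restriction on its
solutions in order to agree with Newton's theory.
\end{itemize}

\end{document}
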